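\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\title{A Short Analysis of Shadow Matching\\ in the Semi-Streaming Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short proof of Zelke's theorem that the one-pass algorithm Shadow Matching approximates a maximum weighted matching within $k+\frac{k}{k-1}+\frac{k^3-k+1}{k^2}$ for every parameter $k>1$. For the best $k$ this is about 5.585. The original charging scheme is replaced by one exchange inequality and one explicit price for each vertex. The proof also shows that the ratio holds against fractional matchings.
\end{abstract}

\begin{center}{\small{\bf Keywords:} semi-streaming algorithm, weighted matching, shadow-edge, dual fitting}\end{center}

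\subsection*{1 Introduction}

\textbf{Matching.} Let $G=(V,E)$ be a simple graph with $n$ vertices, $m$ edges and positive edge weights $w$. A \emph{matching} is a set of pairwise vertex-disjoint edges, and its weight is the sum of their weights. We write $M^*$ for a heaviest matching. An algorithm has \emph{approximation ratio} $R$ if its output is always a matching $M$ with $w(M^*)\le R\cdot w(M)$.

\noindent\textbf{Semi-Streaming Model.} In this model \cite{Muthu,FKMSZ} the edges arrive one at a time in an adversarial order, and only ${\cal O}(n\cdot\mathrm{polylog}\,n)$ bits may be stored. All algorithms mentioned here read the stream once.

\noindent\textbf{Matching in the Semi-Streaming Model.} Feigenbaum et al.\ \cite{FKMSZ} and McGregor \cite{McGregor} obtained the ratios 6 and 5.828 by letting a sufficiently heavy input edge evict its neighbours from the current matching. Deterministic algorithms that keep one matching and never recover a discarded edge cannot do better \cite{Varadaraja}. Zelke \cite{Zelke} reached 5.585 with Shadow Matching, which remembers some evicted edges and may put them back. Chakrabarti and Kale \cite{CK} apply his theorem, with another value of the parameter, to submodular matching.

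Different algorithms later achieved $4.911+\varepsilon$ \cite{ELMS}, $4+\varepsilon$ \cite{CS} and $2+\varepsilon$ \cite{PS}, and Assadi, Jiang and Xiang \cite{AJX} recently showed that 2 is the limit. Short proofs by linear programming duality are known for two algorithms in this line. Chiplunkar, Tirodkar and Vishwanathan \cite[Appendix A]{CTV} gave one for McGregor's algorithm, and Ghaffari and Wajc \cite{GW} gave one for the algorithm of Paz and Schwartzman \cite{PS}. These results do not bound the output of Shadow Matching, for which we know of no analysis besides Zelke's.

\noindent\textbf{Our Contribution.} We reprove \cite[Theorem 3]{Zelke} for the unchanged algorithm and all $k>1$. The original proof splits removed edges by allocation functions, keeps three charges on each matching edge, and lists eleven conditions for rejecting an edge. It then moves charge between edges, which requires a further invariant on overloaded shadow-edges. We need none of these devices. We define vertex prices by a formula, bound their total by a telescoping sum, and check that they cover every edge.

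The use of such prices follows \cite{CTV,GW}. The reason why shadow-edges help is Zelke's: either a shadow-edge makes it easier for an input edge to enter the matching, or its far end is covered by an edge that can take over some of the cost. What we add is the discount (\ref{discount}) that expresses this alternative, and the use of Lemma \ref{exchange} to treat all outcomes of a step at once. Section 2 recalls the algorithm, Section 3 contains the whole proof, and Section 4 notes two consequences.

\subsection*{2 The Algorithm}

For a matching $N$ and an edge set $P$, let $N(P)$ be the set of edges of $N$ that contain an endpoint of an edge of $P$. In particular $N\cap P\subseteq N(P)$. We fix $k>1$ and write $a^+=\max\{a,0\}$.

The algorithm of \cite{Zelke} is restated in Figure \ref{alg}. It maintains a matching $M$. With each edge $ug\in M$ it may store one \emph{shadow-edge} at each endpoint. If $gx$ is the shadow-edge of $ug$ at $g$, we call $x$ its \emph{far end}.

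\begin{figure}[ht]
\centering
\fbox{\parbox{0.93\textwidth}{
{\bfseries Shadow Matching$(G,k)$}\\[4pt]
Start with $M=\emptyset$. For each input edge $u_1u_2$ do the following.
\begin{enumerate}\setlength{\itemsep}{0pt}
\item Let $S=\{u_1u_2\}$. For $i=1,2$, if $M$ contains an edge $u_ig_i$ that has a shadow-edge at $g_i$, add that shadow-edge to $S$.
\item Choose a matching $A\subseteq S$ with the largest value of $r(A)=w(A)-k\cdot w(M(A))$. If that value is $0$, take $A=\emptyset$.
\item For each $e\in A$ and each endpoint $g$ of $e$, let the shadow-edge of $e$ at $g$ be the edge of $M$ covering $g$, if there is one.
\item Replace $M$ by $(M\setminus M(A))\cup A$.
\end{enumerate}}}
\caption{\label{alg}Zelke's algorithm. Ties are broken arbitrarily.}
\end{figure}

In \cite{Zelke} the set $S$ also lists the neighbouring edges of $M$. They are not eligible for $A$, so we have left them out.

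\begin{observation}\label{valid}
$M$ is always a matching. If $gx$ is removed in the step that inserts $ug$, then $gx$ is the shadow-edge of $ug$ at $g$ for as long as $ug$ stays in $M$.
\end{observation}
\begin{proof}
Line 4 deletes everything that meets the matching $A$. Line 3 assigns shadow-edges only to the edges being inserted.
\end{proof}

\subsection*{3 Approximation Ratio}

Step $t$ handles the $t$th input edge. Let $S_t$ be its set $S$ and let $M_t$ be the matching after it, with $M_0=\emptyset$. From now on $M=M_m$ is the output. The edges inserted and removed in step $t$ form the sets $A_t=M_t\setminus M_{t-1}$ and $B_t=M_{t-1}\setminus M_t$.

A step solves a maximum weighted matching problem in which the current edges count $k$ times. To state this, put $w_t(e)=k\cdot w(e)$ for $e\in M_{t-1}$ and $w_t(e)=w(e)$ otherwise.

\begin{lemma}\label{exchange}
Every matching $P\subseteq M_{t-1}\cup S_t$ satisfies $w_t(P)\le w_t(M_t(P))$.
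\end{lemma}
\begin{proof}
A matching $N\subseteq M_{t-1}\cup S_t$ is contained in $(M_{t-1}\setminus M_{t-1}(A))\cup A$, where $A=N\setminus M_{t-1}$. The latter matching has $w_t$-weight $k\cdot w(M_{t-1})+r(A)$. As the algorithm maximizes $r$, no such $N$ has larger $w_t$-weight than $M_t$. Now take $N=(M_t\setminus M_t(P))\cup P$.
\end{proof}

\noindent From this inequality we shall derive the theorem.

\begin{theorem}[Zelke \cite{Zelke}]\label{main}
For every $k>1$, the output $M$ of Shadow Matching$(G,k)$ is a matching with $w(M^*)\le R(k)\cdot w(M)$, where
\[
R(k)=k+\frac{k}{k-1}+\frac{k^3-k+1}{k^2}.
\]
\end{theorem}

\noindent We construct prices $y(v)\ge0$ of total at most $R(k)\cdot w(M)$ such that $w(uv)\le y(u)+y(v)$ for every edge $uv$. Put
\[
\theta=\frac{k-1}{k},\qquad \kappa=k-\frac{\theta}{k}.
\]
Then $0<\theta<1\le\kappa\le k$ and $R(k)=2k+1/\theta-\theta/k$.

Let $h_t(v)$ be the largest weight of an edge covering $v$ in any of $M_t,\dots,M_m$, or $0$ if there is none. For an edge $gx\in B_t$, with either endpoint in the role of $x$, put
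\[
\ell_t(x)=\big(w(gx)-h_t(x)/k\big)^+.
\]
For $e\in A_t$, let $X_t(e)$ be the set of far ends of the at most two shadow-edges that $e$ receives in step $t$.

\begin{lemma}\label{removed}\
\begin{itemize}\setlength{\itemsep}{0pt}
\item[a)] For every $e\in A_t$ we have $\sum_{x\in X_t(e)}\ell_t(x)\le w(e)/k$.
\item[b)] If $gx\in B_t$ and $\ell_t(x)>0$, then $x\in X_t(e)$ for some $e\in A_t$.
\item[c)] $\sum_t w(A_t)\le w(M)/\theta$.
\end{itemize}
\end{lemma}
\begin{proof}
If $P\subseteq B_t$, then $M_t(P)\subseteq A_t$, so Lemma \ref{exchange} reads $k\cdot w(P)\le w(M_t(P))$.

a) Let $P$ consist of those shadow-edges of $e$ whose far end $x$ has $\ell_t(x)>0$. Then $k\cdot w(P)\le w(e)+\sum h_t(x)$, the sum being over these far ends. Divide by $k$ and rearrange.

b) If no edge of $A_t$ covers $g$, then $P=\{gx\}$ gives $k\cdot w(gx)\le h_t(x)$, so $\ell_t(x)=0$.

c) This bound is standard, compare \cite{McGregor,CK}. The choice $P=B_t$ gives $w(B_t)\le w(A_t)/k$. Hence $w(M)=\sum_t\big(w(A_t)-w(B_t)\big)\ge\theta\sum_t w(A_t)$.
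\end{proof}

\noindent We now define the prices. Suppose that $ug\in M$ was inserted for the last time in step $t$ and has a shadow-edge $gx$ at $g$. The opposite endpoint $u$ gets the \emph{discount}
\begin{equation}\label{discount}
\delta(u)=\theta\,\big(w(gx)-k\cdot h_t(x)\big)^+.
\end{equation}
All other vertices get discount $0$. Thus $u$ has a discount only if $x$ is never again covered by a heavy edge, so that $gx$ remains worth reinserting. Since $\delta(u)\le\theta\,\ell_t(x)$, Lemma \ref{removed}a) gives
\begin{equation}\label{small}
\delta(u)\le\frac{\theta}{k}\,h_m(u)\qquad\text{for all }u\in V.
\end{equation}
Let $y_t(v)$ be the largest of the numbers
\[
k\cdot h_m(v)-\delta(v)\qquad\text{and}\qquad k\cdot w(s)\ \text{ for }\ v\in s\in B_{t+1}\cup\dots\cup B_m .
\]
The \emph{price} of $v$ is $y(v)=y_0(v)$. Each edge of $M_t,\dots,M_m$ lies in $M$ or is removed after step $t$. So (\ref{small}) implies
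\begin{equation}\label{floor}
y(v)\ge y_t(v)\ge\kappa\cdot h_t(v)\ge0 .
\end{equation}

\begin{lemma}\label{total}
$\sum_{v\in V}y(v)\le R(k)\cdot w(M)$.
\end{lemma}
\begin{proof}
We start from $\sum_v y_m(v)=2k\cdot w(M)-\sum_v\delta(v)$ and add up the increments $y_{t-1}(x)-y_t(x)$. An increment is zero unless some edge $gx$ lies in $B_t$. In that case it equals $(k\cdot w(gx)-y_t(x))^+$, which is at most $(k\cdot w(gx)-\kappa\cdot h_t(x))^+$ by (\ref{floor}). Because $\theta k=k-1$, we have the identity
\[
ka-\kappa h=(k-\theta)(a-h/k)+\theta(a-kh).
\]
Taking positive parts yields
\begin{equation}\label{increment}
y_{t-1}(x)-y_t(x)\le(k-\theta)\,\ell_t(x)+\theta\big(w(gx)-k\cdot h_t(x)\big)^+\le k\,\ell_t(x).
\end{equation}
By Lemma \ref{removed}b), every nonzero increment of step $t$ occurs in a set $X_t(e)$ with $e\in A_t$. By (\ref{increment}) and Lemma \ref{removed}a), the increments in $X_t(e)$ sum to at most $w(e)$. If $e=uv$ lies in $M$ and step $t$ is its last insertion, we use the middle expression of (\ref{increment}) instead. Its second term is the discount (\ref{discount}), so the sum is at most
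\[
\Big(1-\frac{\theta}{k}\Big)w(e)+\delta(u)+\delta(v).
\]
On adding everything the discounts cancel, and Lemma \ref{removed}c) gives
\[
\sum_v y(v)\le 2k\cdot w(M)+\sum_t w(A_t)-\frac{\theta}{k}\,w(M)\le R(k)\cdot w(M).\qedhere
\]
\end{proof}

\begin{lemma}\label{cover}
Every edge $e=u_1u_2$ of $G$ satisfies $w(e)\le y(u_1)+y(u_2)$.
\end{lemma}
\begin{proof}
Let $e$ arrive in step $t$. Let $c(v)$ be the $w_t$-weight of the edge of $M_t$ covering $v$, or $0$ if there is none. Call $i\in\{1,2\}$ \emph{active} if $\delta(u_i)>0$ and the edge $u_ig_i\in M$ was last inserted in a step $t_i<t$. Put $\delta_i=\delta(u_i)$ for active $i$, and $\delta_i=0$ otherwise. Then
\begin{equation}\label{endpoint}
c(u_i)\le y(u_i)+\delta_i .
\end{equation}
Indeed, suppose $f\in M_t$ covers $u_i$. If $f\in A_t$, then $c(u_i)=w(f)\le y(u_i)$ by (\ref{floor}). If $f$ is removed after step $t$, then $c(u_i)\le k\cdot w(f)\le y(u_i)$. Otherwise $f\in M$ was last inserted before step $t$, so $\delta_i=\delta(u_i)$ and $c(u_i)=k\cdot h_m(u_i)\le y(u_i)+\delta_i$.

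For active $i$, let $s_i=g_ix_i$ be the shadow-edge that defines $\delta(u_i)$, and let $H_i=h_{t_i}(x_i)$. We have $u_ig_i\in M_{t-1}\cap M_t$, and $s_i\in S_t$ by Observation \ref{valid}. From $t_i<t$ and (\ref{discount}) we get
\begin{equation}\label{shadow}
\delta_i+c(x_i)\le\delta_i+kH_i\le w(s_i).
\end{equation}

Suppose first that one of these shadow-edges, say $s_1$, meets $e$. The edge $u_1g_1$ differs from both $e$ and $s_1$, so $x_1=u_2$. Lemma \ref{exchange} for $P=\{e\}$, together with (\ref{endpoint}) and (\ref{shadow}), gives
\[
w(e)\le c(u_1)+c(x_1)\le y(u_1)+w(s_1)\le y(u_1)+y(u_2).
\]
The last step holds because $s_1$ is a removed edge containing $u_2$.

So assume that $s_i$ is disjoint from $e$ for each active $i$. By (\ref{endpoint}) it suffices to show
\begin{equation}\label{goal}
w(e)+\delta_1+\delta_2\le c(u_1)+c(u_2).
\end{equation}
If both indices are active, then $g_1\ne g_2$. Up to symmetry, this leaves three cases.

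\medskip\noindent{\it At most one index is active, or $s_1$ and $s_2$ are disjoint.}
Apply Lemma \ref{exchange} to the matching formed by $e$ and the $s_i$ with $i$ active. The edge of $M_t$ covering $g_i$ also covers $u_i$. Hence, with sums over the active indices,
\[
w(e)+\sum w(s_i)\le c(u_1)+c(u_2)+\sum c(x_i).
\]
Now (\ref{shadow}) gives (\ref{goal}).

\medskip\noindent{\it Both are active and $x_1=g_2$.}
For $P=\{e,s_1\}$ we have $M_t(P)=\{u_1g_1,u_2g_2\}$, so Lemma \ref{exchange} gives $w(e)+w(s_1)\le c(u_1)+c(u_2)$. By (\ref{small}) we have $\delta_2\le w(u_2g_2)\le H_1$. Thus $\delta_1+\delta_2\le w(s_1)$ by (\ref{shadow}), and (\ref{goal}) follows.

\medskip\noindent{\it Both are active and $x_1=x_2$.}
The distinct edges $s_1\in B_{t_1}$ and $s_2\in B_{t_2}$ share a vertex, so $t_1\ne t_2$, say $t_1<t_2$. Then $s_2\in M_{t_2-1}$ shows that $w(s_2)\le H_1$. Using (\ref{shadow}) twice, we get
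\[
\delta_1+\delta_2+c(x_1)\le\delta_1+w(s_2)\le w(s_1).
\]
Lemma \ref{exchange} for $P=\{e,s_1\}$ gives $w(e)+w(s_1)\le c(u_1)+c(u_2)+c(x_1)$. Adding the two inequalities yields (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The output is a matching by Observation \ref{valid}. The prices are nonnegative and the edges of $M^*$ are disjoint, so Lemmas \ref{cover} and \ref{total} give
\[
w(M^*)\le\sum_{uv\in M^*}\big(y(u)+y(v)\big)\le\sum_{v\in V}y(v)\le R(k)\cdot w(M).\qedhere
\]
\end{proof}

\noindent The choice $k=1.717$ gives $R(k)=5.5854\ldots$, the ratio of \cite{Zelke}. The prices exist only in the analysis. The algorithm itself holds at most $n/2$ matching edges and $n$ shadow-edges, and it compares at most eight sets $A$ in a step. It therefore stores ${\cal O}(n)$ edges and takes constant time per input edge.

\subsection*{4 Conclusion}

The guarantee of Shadow Matching follows from an exchange inequality and an explicit set of prices. The proof gives two further facts. First, Lemma \ref{cover} holds for all edges. If $z:E\to[0,1]$ is a fractional matching, meaning that $\sum_{e\ni v}z_e\le1$ for every $v$, then
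\[
\sum_e z_e\,w(e)\le\sum_v y(v)\le R(k)\cdot w(M).
\]
Second, the proof of the ratio needs only that $S$ contains the edges named in line 1. The bound $R(k)$ thus remains valid if $S$ is enlarged by any other stored edges outside the current matching. Zelke \cite{Zelke} suggests that examining larger subgraphs may improve the ratio. Our argument does not decide whether it does.

\end{document}
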